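\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}

\title{${\rm SL}_2(\C)$-developments and a Short Proof of Signature
Asymptotics for Planar Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boedihardjo and Geng proved that the length of a strongly tree-reduced
planar path is the exponential growth rate of its normalised signature.
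We give a short proof of this theorem. We develop the path onto
${\rm SL}_2(\C)$ with a complex scaling parameter, and use the growth of
the development over a half-plane to define a distance between times. An
identity for $2\times2$ determinants and the Poisson inequality in a disc
show that this distance is a tree metric. A strongly tree-reduced path
cannot turn back in the tree, and the length formula follows. The argument
extends to all tree-reduced paths in Euclidean space, where it reproves the
projective norm case of a recent theorem of Medwed without using the
uniqueness theorem for signatures.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\gamma:[0,L]\to\R^d$ be a continuous path with finite length. Its
\emph{signature}, which goes back to Chen \cite{Chen54}, is the sequence of
tensors
\[
S_0(\gamma)\triangleq1,\qquad
S_n(\gamma)\triangleq\int_{0<t_1<\cdots<t_n<L}
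d\gamma_{t_1}\otimes\cdots\otimes d\gamma_{t_n}\quad(n\geqslant1).
\]
By the uniqueness theorem of Hambly--Lyons \cite{HL10} (see also
\cite{BGLY16,STT26}), the only pieces of a path that the signature fails to
record are the tree-like ones. A path without such pieces is called
\emph{tree-reduced}. The length conjecture of \cite{HL10,CLN18} is a
quantitative counterpart of this theorem. It asserts that for a
tree-reduced path,
\begin{equation}
{\rm Length}(\gamma)=\lim_{n\to\infty}\big\|n!\,S_n(\gamma)\big\|^{1/n}.
\label{eq:Conj}
\end{equation}
The triangle inequality bounds the right hand side by the length, so the
problem is to prove the lower bound.

For paths that are ${\cal C}^1$ at unit speed, (\ref{eq:Conj}) is due to
Hambly--Lyons \cite{HL10} (see also \cite{LX17}). Boedihardjo--Geng
\cite{BG23} removed the regularity assumption in the plane, under a local
condition on the direction of $\gamma'$ which they call \emph{strong
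tree-reducedness}. They develop $\lambda\gamma$ onto ${\rm SL}_2(\R)$ and
show that an associated angle follows the direction of $\gamma'$ when
$\lambda$ is large. This requires Lusin's theorem, estimates on entry times
and deviations, five successive limits, and the matching of initial
conditions along a covering. Recently, Medwed \cite{Med26} proved the full
conjecture, in every Banach space and for all reasonable tensor norms. He
encodes polygonal lengths in a signed measure localised by cutoff functions,
and applies Stone--Weierstrass approximation by signature polynomials. He
then expresses the moments of the measure through shuffle products as
functionals of the signature, bounds the norms of these functionals, and
detects the support of the measure from its moments.

In this article we prove the theorem of \cite{BG23} (Theorem \ref{thm:Main}
below) by an argument which involves no local analysis of the development,
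no approximation and no construction of functionals. We keep the
development of \cite{BG23}, but let the scaling parameter $z$ be complex. If
$\Gamma^z_{s,t}$ denotes the development of $z\gamma|_{[s,t]}$, we set
\[
\rho(s,t)\triangleq\sup_{\re z>0}\frac{\log\|\Gamma^z_{s,t}\|}{\re z}.
\]
Letting $z\to0$ shows that $\rho(s,t)\geqslant|\gamma_t-\gamma_s|$. By
subharmonicity, the supremum is also approached as $z\to\infty$. This shows
that $\rho$ is a tree metric and that $\rho(0,L)$ is at most the right hand
side of (\ref{eq:Conj}). A locally injective path in a tree is a geodesic,
so $\rho(0,L)$ dominates the length of every inscribed polygon.

Several of the ingredients are known. Hyperbolic developments and height
functions come from \cite{HL10}, and the comparison of a development with
the signature is the one used in \cite{BGS20,BG23}. Complex parameters and
the growth of entire functions appear in the study of signatures in
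\cite{LS06,BG19,Bog26,Med26}; in particular, Boguslavskaya \cite{Bog26} uses
subharmonicity and trees to study the logarithmic signature. Lemma
\ref{lem:Sub} is an easy variant of the Ahlfors--Heins theorem \cite{AH49}.
That rescaled hyperbolic spaces degenerate to trees is a classical idea
\cite{MS84,Gro87}, and signatures are known to form a tree
\cite{BGLY16,LDZ21}. What we believe to be new is the pseudo-metric $\rho$,
and the observation that it links the chords of the path directly to the
tail of the signature.

\medskip\noindent\textbf{Organisation}. Section \ref{sec:Stm} states the
main theorem. Section \ref{sec:Dev} introduces the development and $\rho$,
and Section \ref{sec:Lem} contains two general lemmas. The theorem is proved
in Section \ref{sec:Pf}. Section \ref{sec:Ext} extends the argument to all
tree-reduced paths in $\R^d$, and Section \ref{sec:Q} raises two questions.
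The appendix reproves the known fact that the limit in (\ref{eq:Conj})
exists.

\section{\label{sec:Stm}Statement of the main result}

The space $\R^2$ carries the Euclidean norm, and its tensor powers carry the
projective norm
\[
\|\xi\|_\pi\triangleq\inf\Big\{\sum_i|v^i_1|\cdots|v^i_n|:\
\xi=\sum_iv^i_1\otimes\cdots\otimes v^i_n\Big\}.
\]
We consider paths of length $L>0$ at unit speed, that is,
\begin{equation}
\gamma_t=\gamma_0+\int_0^t(\cos\beta_s,\sin\beta_s)\,ds,\qquad t\in[0,L],
\label{eq:Path}
\end{equation}
with $\beta:[0,L]\to\R$ measurable. Put
\begin{equation}
L_1(\gamma)\triangleq\limsup_{n\to\infty}\big\|n!\,S_n(\gamma)\big\|_\pi^{1/n}.
\label{eq:L1}
\end{equation}
Since $\|S_n(\gamma)\|_\pi\leqslant L^n/n!$, we have
$L_1(\gamma)\leqslant L$. For every continuous path with finite length, the
upper limit in (\ref{eq:L1}) is a limit (\cite{CLN18} and \cite[Corollary
1]{BG19}). This fact is also the starting point of \cite{BG23,Med26}, and
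Appendix \ref{app:Lim} proves it directly in the cases we need. Our task is
therefore to show that $L_1(\gamma)\geqslant L$.

The following notions are those of \cite{BG23}. We write $\mu$ for Lebesgue
measure.

\begin{defn}\label{def:Cusp}
The restriction of $\gamma$ to a compact interval $I$ is a \emph{regular
cusp} if there is $a\in\R$ such that:

\smallskip\noindent(i) $\beta_t\in[a,a+\pi]$ for a.a. $t\in I$;

\noindent(ii) for each $\delta>0$, one can find a finite disjoint union
$E\subseteq I$ of closed intervals and numbers $a_\delta>a$,
$b_\delta<a+\pi$, with $\mu(I\setminus E)<\delta$ and
$\beta_t\in[a_\delta,b_\delta]$ for a.a. $t\in E$.

\smallskip\noindent The path is \emph{strongly tree-reduced} if each
$t\in(0,L)$ has a neighbourhood $I$ in $[0,L]$ such that $\gamma|_I$ is a
regular cusp.
\end{defn}

\begin{thm}[{\cite[Theorem 2.1]{BG23}}]\label{thm:Main}
If the path (\ref{eq:Path}) is strongly tree-reduced, then
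\[
\lim_{n\to\infty}\big\|n!\,S_n(\gamma)\big\|_\pi^{1/n}=L.
\]
\end{thm}

Our strategy is to show that \emph{every} path has a height function in the
sense of \cite{HL10}, except that its terminal value is at most
$L_1(\gamma)$ instead of being zero (Proposition \ref{prop:Height}). The
hypothesis enters only afterwards, to show that this function is monotone.

\section{\label{sec:Dev}${\rm SL}_2(\C)$-developments and the associated
pseudo-metric}

In this section, $\gamma$ is any path of the form (\ref{eq:Path}). Matrices
carry the operator norm induced by the Hermitian norm on $\C^2$.

\subsection{The development and its basic estimates}

For $v=(x,y)\in\R^2$, let
\[
F(v)\triangleq\begin{pmatrix}x&y\\ y&-x\end{pmatrix}.
\]
This matrix is real symmetric with eigenvalues $\pm|v|$, so that
$\|F(v)\|=|v|$. For $z\in\C$, let $\Gamma^z$ be the absolutely continuous
solution of
\begin{equation}
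\frac{d\Gamma^z_t}{dt}=z\,\Gamma^z_t\,F(\gamma'_t),\qquad\Gamma^z_0=\Id.
\label{eq:Dev}
\end{equation}
As $F$ is traceless, $\Gamma^z_t\in{\rm SL}_2(\C)$. For $s,t\in[0,L]$, define
\[
\Gamma^z_{s,t}\triangleq(\Gamma^z_s)^{-1}\Gamma^z_t,\qquad
u_{s,t}(z)\triangleq\log\|\Gamma^z_{s,t}\|.
\]
A matrix $A\in{\rm SL}_2(\C)$ has reciprocal singular values, whence
$\|A^{-1}\|=\|A\|\geqslant1$. It follows that $(s,t)\mapsto u_{s,t}(z)$ is a
pseudo-metric for each $z$. For $s\leqslant t$, Picard iteration gives
\begin{equation}
\Gamma^z_{s,t}=\Id+\sum_{n=1}^\infty z^n\int_{s<t_1<\cdots<t_n<t}
F(d\gamma_{t_1})\cdots F(d\gamma_{t_n}),
\label{eq:Series}
\end{equation}
which is entire in $z$. Thus $u_{s,t}$ is continuous on $\C$. It is also
subharmonic, being the supremum over unit vectors $\xi,\eta$ of the
subharmonic functions $\log|\langle\Gamma^z_{s,t}\xi,\eta\rangle|$.

\begin{lem}\label{lem:Basic}
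For all $p,q,r,s,t\in[0,L]$, the following hold.

\smallskip\noindent{\rm(i)} $u_{s,t}(z)\leqslant|t-s|\re z$ whenever
$\re z\geqslant0$.

\smallskip\noindent{\rm(ii)} $u_{s,t}(\lambda)/\lambda\to|\gamma_t-\gamma_s|$
as $\lambda\to0^+$.

\smallskip\noindent{\rm(iii)} For each $\ell>L_1(\gamma)$ there is a
constant $K$ with $u_{0,L}(z)\leqslant\ell|z|+K$ on $\C$.

\smallskip\noindent{\rm(iv)}
$u_{p,q}+u_{r,s}\leqslant\max\{u_{p,r}+u_{q,s},\,u_{p,s}+u_{q,r}\}+\log2$ on
$\C$.
\end{lem}

\begin{proof}
In (i) and (ii) we may assume that $s\leqslant t$.

(i) Let $\xi$ be a row vector and $\xi_t\triangleq\xi\,\Gamma^z_{s,t}$. Since
$F(\gamma'_t)$ is Hermitian with norm one, for a.a. $t$ we have
\[
\frac{d}{dt}|\xi_t|^2=2(\re z)\,\xi_tF(\gamma'_t)\xi_t^*
\leqslant2(\re z)\,|\xi_t|^2.
\]
Hence $|\xi_t|\leqslant e^{(t-s)\re z}|\xi|$.

(ii) By (\ref{eq:Series}),
$\Gamma^\lambda_{s,t}=\Id+\lambda F(\gamma_t-\gamma_s)+O(\lambda^2)$. The
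norm of this matrix is $1+\lambda|\gamma_t-\gamma_s|+O(\lambda^2)$.

(iii) The linear map $v_1\otimes\cdots\otimes v_n\mapsto F(v_1)\cdots F(v_n)$
is a contraction for the projective norm. Moreover, there is $K$ such that
$\|S_n(\gamma)\|_\pi\leqslant e^K\ell^n/n!$ for all $n\geqslant0$. By
(\ref{eq:Series}), $\|\Gamma^z_{0,L}\|\leqslant e^{K+\ell|z|}$.

(iv) Let $[\xi,\eta]$ denote the determinant with columns $\xi,\eta\in\C^2$.
Note that $\max_{|\xi|=1}|[\xi,\eta]|=|\eta|$. For $A,B\in{\rm SL}_2(\C)$,
this gives
\[
\|A^{-1}B\|=\max_{|\xi|=|\eta|=1}\big|[\xi,A^{-1}B\eta]\big|
=\max_{|\xi|=|\eta|=1}\big|[A\xi,B\eta]\big|.
\]
Now apply the Pl\"ucker identity
\[
[\xi_1,\xi_2][\xi_3,\xi_4]=[\xi_1,\xi_3][\xi_2,\xi_4]-[\xi_1,\xi_4][\xi_2,\xi_3]
\]
to the images of four unit vectors under
$\Gamma^z_p,\Gamma^z_q,\Gamma^z_r,\Gamma^z_s$ respectively. Maximising the
modulus of the left hand side yields
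\[
\|\Gamma^z_{p,q}\|\,\|\Gamma^z_{r,s}\|\leqslant
\|\Gamma^z_{p,r}\|\,\|\Gamma^z_{q,s}\|+\|\Gamma^z_{p,s}\|\,\|\Gamma^z_{q,r}\|.
\]
The right hand side is at most twice its larger term, and we take
logarithms.
\end{proof}

\subsection{The growth pseudo-metric}

For a function $u:\C\to[0,\infty)$, write
\[
\tau(u)\triangleq\sup_{\re z>0}\frac{u(z)}{\re z}.
\]
We define $\rho(s,t)\triangleq\tau(u_{s,t})$. This is a supremum of
pseudo-metrics on $[0,L]$, and Lemma \ref{lem:Basic} (i) and (ii) show that
\begin{equation}
|\gamma_t-\gamma_s|\leqslant\rho(s,t)\leqslant|t-s|.
\label{eq:Chord}
\end{equation}
In particular, $\rho$ is a continuous pseudo-metric.

\section{\label{sec:Lem}Two lemmas on subharmonic functions and tree metrics}

The first lemma says that $\tau(u)$ can be read off at infinity. Let $\sigma$
be normalised arc length on the circle ${\cal S}\triangleq\{w\in\C:|w-1|=1\}$.

\begin{lem}\label{lem:Sub}
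Let $u:\C\to[0,\infty)$ be continuous and subharmonic, with
$\tau(u)<\infty$. Then, as $R\to\infty$,
\[
\frac{u(Rw)}{R}\longrightarrow\tau(u)\re w\qquad\text{in }L^1({\cal S},\sigma).
\]
\end{lem}

\begin{proof}
The function $g(z)\triangleq\tau(u)\re z-u(z)$ is superharmonic, and it is
non-negative on $\{\re z\geqslant0\}$. Fix $z$ with $\re z>0$. For large $R$,
the point $z$ lies inside the circle $R{\cal S}$, which has centre $R$ and
radius $R$. A superharmonic function dominates its Poisson integral, and
$|Rw-z|\leqslant2R$ for $w\in{\cal S}$. Therefore,
\[
g(z)\geqslant\int_{\cal S}\frac{R^2-|z-R|^2}{|Rw-z|^2}\,g(Rw)\,d\sigma(w)
\geqslant\frac{2R\re z-|z|^2}{4R^2}\int_{\cal S}g(Rw)\,d\sigma(w).
\]
It follows that
\[
\limsup_{R\to\infty}\int_{\cal S}\frac{g(Rw)}{R}\,d\sigma(w)
\leqslant\frac{2g(z)}{\re z}.
\]
By the definition of $\tau(u)$, the infimum of the right hand side over $z$
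is zero. Since $g(Rw)\geqslant0$ on ${\cal S}$, this proves the lemma.
\end{proof}

The second lemma is the standard chaining argument for Gromov products
\cite{Gro87}.

\begin{lem}\label{lem:Tree}
Let $\rho$ be a pseudo-metric on $[0,L]$ with $\rho(s,t)\leqslant|t-s|$,
which satisfies the four-point condition
\begin{equation}
\rho(p,q)+\rho(r,s)\leqslant\max\{\rho(p,r)+\rho(q,s),\,\rho(p,s)+\rho(q,r)\}
\label{eq:Four}
\end{equation}
for all $p,q,r,s$. Put $h(t)\triangleq\rho(0,t)$. Then
\[
\rho(s,t)\leqslant h(s)+h(t)-2\min_{[s,t]}h\qquad\text{for all }s\leqslant t.
\]
\end{lem}

\begin{proof}
Let $(p|q)\triangleq\frac12\big(h(p)+h(q)-\rho(p,q)\big)$. Take $s=0$ in
(\ref{eq:Four}) and subtract both sides from $h(p)+h(q)+h(r)$. This gives
\[
(p|q)\geqslant\min\{(p|r),(r|q)\}.
\]
In addition, $(p|q)\geqslant h(q)-\rho(p,q)$ by the triangle inequality. For
any partition $s=t_0<\cdots<t_k=t$, induction on $k$ now yields
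\[
(s|t)\geqslant\min_i\,(t_{i-1}|t_i)\geqslant\min_{[s,t]}h-\max_i\,(t_i-t_{i-1}).
\]
Letting the mesh tend to zero, we obtain $(s|t)\geqslant\min_{[s,t]}h$, which
is the claim.
\end{proof}

\section{\label{sec:Pf}Proof of the main theorem}

From now on, $\rho$ is the pseudo-metric of Section \ref{sec:Dev} and
$h(t)\triangleq\rho(0,t)$. The function $h$ is continuous and non-negative,
with $h(0)=0$.

\subsection{Step one: the height function}

\begin{prop}\label{prop:Height}
For every path (\ref{eq:Path}), we have $h(L)\leqslant L_1(\gamma)$ and
\begin{equation}
|\gamma_t-\gamma_s|\leqslant h(s)+h(t)-2\min_{[s,t]}h
\qquad\text{for all }s\leqslant t.
\label{eq:Height}
\end{equation}
\end{prop}

\begin{proof}
Evaluate the inequalities (iii) and (iv) of Lemma \ref{lem:Basic} at $z=Rw$
with $w\in{\cal S}$, divide by $R$, and let $R\to\infty$. The additive
constants disappear, and by Lemma \ref{lem:Sub} each $u_{s,t}(Rw)/R$
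converges in $L^1(\sigma)$ to $\rho(s,t)\re w$. Sums and maxima are
continuous operations on $L^1(\sigma)$, so the limiting inequalities hold for
a.a. $w\in{\cal S}$. By continuity they hold at $w=2$.

From (iii) we get $h(L)\leqslant\ell$ for every $\ell>L_1(\gamma)$. From (iv)
we get the four-point condition (\ref{eq:Four}). Lemma \ref{lem:Tree} and
(\ref{eq:Chord}) then give (\ref{eq:Height}).
\end{proof}

\subsection{Step two: monotonicity of the height function}

We call an interval $[s,t]$ with $s<t$ an \emph{excursion} if
$h(s)=h(t)=\min_{[s,t]}h$. By (\ref{eq:Height}), $\gamma_s=\gamma_t$ for every
excursion $[s,t]$.

\begin{lem}\label{lem:Exc}
If $h$ fails to be non-decreasing, then there is $t_*\in(0,L)$ such that
every neighbourhood of $t_*$ contains an excursion.
\end{lem}

\begin{proof}
Take $p<q$ with $h(p)>h(q)$, and let $t_*$ maximise $h$ on $[0,q]$. Then
$h(t_*)>h(q)\geqslant h(0)$, so $0<t_*<q$. Let
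$I^-\triangleq[t_*-\varepsilon,t_*]$ and $I^+\triangleq[t_*,t_*+\varepsilon]$,
with $\varepsilon>0$ so small that both lie in $[0,q]$. If $h$ is constant on
one of these intervals, that interval is an excursion. Otherwise,
\[
m\triangleq\max\big\{\min_{I^-}h,\ \min_{I^+}h\big\}<h(t_*),
\]
and $h$ takes the value $m$ on both intervals. Let $s$ be the last such time
in $I^-$ and $t$ the first such time in $I^+$. Then $h>m$ on $(s,t)$, so
$[s,t]$ is an excursion.
\end{proof}

Now let $\gamma$ be strongly tree-reduced, and let $t_*\in(0,L)$. Choose a
neighbourhood $I$ of $t_*$ and a number $a$ as in Definition \ref{def:Cusp}.
The set $\{t\in I:\beta_t\notin(a,a+\pi)\}$ has measure less than $\delta$
for every $\delta>0$, so it is null. Hence
\[
\big\langle\gamma_t-\gamma_s,(-\sin a,\cos a)\big\rangle
=\int_s^t\sin(\beta_r-a)\,dr>0\qquad\text{for all }s<t\text{ in }I.
\]
Thus $\gamma$ is injective on $I$, and $I$ contains no excursion. By Lemma
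\ref{lem:Exc}, $h$ is non-decreasing.

\subsection{Step three: recovering the length}

Since $h$ is non-decreasing, (\ref{eq:Height}) reads
$|\gamma_t-\gamma_s|\leqslant h(t)-h(s)$. Summing over a partition of $[0,L]$
and taking the supremum over partitions, we find that
\[
L\leqslant h(L)\leqslant L_1(\gamma)\leqslant L.
\]
This completes the proof of Theorem \ref{thm:Main}.\qed

\section{\label{sec:Ext}An extension: tree-reduced paths in any dimension}

This section is not needed for the argument above. Following
\cite{BGLY16,BG23}, we call $\gamma|_{[s,t]}$ \emph{tree-like} if it equals
$\Phi\circ\xi$, where $\xi$ is a continuous loop in a real tree ${\cal T}$
and $\Phi:{\cal T}\to\R^d$ is continuous. The path is \emph{tree-reduced} if
this happens for no $s<t$. The next statement is contained in Medwed's
theorem \cite{Med26}. Its proof shows that the method of developments reaches
higher dimensions, as asked in \cite[Question 1]{BG23}.

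\begin{thm}\label{thm:Ext}
Let $\gamma:[0,L]\to\R^d$ be a tree-reduced path, parametrised at unit speed
for the Euclidean norm. Then $\|n!\,S_n(\gamma)\|_\pi^{1/n}\to L$.
\end{thm}

We use the Phragm\'en--Lindel\"of principle in the following form
\cite[Section 2.3]{Ran95}. Let $f$ be continuous on a closed sector of
opening less than $\pi$ and subharmonic in its interior. If
$f(z)\leqslant C(1+|z|)$ on the sector and $f\leqslant K$ on its boundary,
then $f\leqslant K$ on the sector.

\begin{lem}\label{lem:Ray}
Let $u$ be as in Lemma \ref{lem:Sub}, and let $\kappa,K\geqslant0$. If
$u(z)\leqslant\kappa\re z+K$ on a ray $\{\arg z=\theta\}$ with
$|\theta|<\pi/2$, then $\tau(u)\leqslant\kappa$.
\end{lem}

\begin{proof}
The ray cuts the right half-plane into two sectors of opening less than
$\pi$. Since $u$ vanishes on the imaginary axis, the principle applies to
$u-\kappa\re z$ in both sectors. Hence $u\leqslant\kappa\re z+K$ on the whole
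half-plane, and Lemma \ref{lem:Sub} gives $\tau(u)\leqslant\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ext}]
We first extend Proposition \ref{prop:Height} to $\R^d$. In (\ref{eq:Dev}),
use the hyperbolic development of \cite{HL10}, given by
\[
F(v)\triangleq\begin{pmatrix}0&v\\ v^T&0\end{pmatrix}.
\]
This matrix is real symmetric with extreme eigenvalues $\pm|v|$. It
anticommutes with $J\triangleq{\rm diag}(1,\ldots,1,-1)$, so
$A=\Gamma^z_{s,t}$ satisfies $AJA^T=J$. Consequently,
$\|A^{-1}\|=\|A\|\geqslant1$ as before, and everything in Section
\ref{sec:Dev} remains valid except for Lemma \ref{lem:Basic} (iv). That item
was used only to obtain (\ref{eq:Four}), which we now prove differently.

For real $\lambda$, the matrix $A=\Gamma^\lambda_{s,t}$ lies in
${\rm SO}_0(d,1)$ and acts isometrically on the hyperboloid $\mathbb{H}^d$.
Let $o\triangleq(0,\ldots,0,1)^T$. The polar decomposition $A=e^{F(v)}Q$ with
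$Q\in{\rm SO}(d)$ shows that $\log\|A\|=|v|={\rm dist}(o,Ao)$. Therefore,
\[
u_{s,t}(\lambda)={\rm dist}(\Gamma^\lambda_so,\Gamma^\lambda_to).
\]
The space $\mathbb{H}^d$ is Gromov hyperbolic, which means that its metric
satisfies (\ref{eq:Four}) up to an additive constant $K$ \cite[Chapter
III.H.1]{BH99}. If $\kappa$ denotes the right hand side of (\ref{eq:Four}),
we obtain
\[
u_{p,q}(\lambda)+u_{r,s}(\lambda)\leqslant\kappa\lambda+K\qquad(\lambda>0).
\]
Lemma \ref{lem:Ray} gives $\tau(u_{p,q}+u_{r,s})\leqslant\kappa$. On the other
hand, Lemma \ref{lem:Sub} shows that $\tau$ is additive, so that
$\tau(u_{p,q}+u_{r,s})=\rho(p,q)+\rho(r,s)$. This proves (\ref{eq:Four}), and
hence Proposition \ref{prop:Height} in $\R^d$.

Next, suppose that $[s,t]$ is an excursion. The formula
$h(p)+h(q)-2\min_{[p,q]}h$, for $p\leqslant q$, defines a pseudo-metric on
$[s,t]$ whose metric quotient ${\cal T}$ is a real tree \cite[Theorem
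2.1]{DL05}. The quotient map is a continuous loop. By (\ref{eq:Height}),
$\gamma|_{[s,t]}$ factors through a $1$-Lipschitz map on ${\cal T}$, so it is
tree-like. A tree-reduced path thus has no excursions. By Lemma
\ref{lem:Exc}, $h$ is non-decreasing, and Step three applies.
\end{proof}

\begin{rem}
The argument also gives the difficult half of the uniqueness theorem of
\cite{HL10}. If $S_n(\gamma)=0$ for all $n\geqslant1$, then $h(L)=0$ by
Proposition \ref{prop:Height}. Hence $[0,L]$ is an excursion, and $\gamma$ is
tree-like.
\end{rem}

\section{\label{sec:Q}Some further questions}

For a tree-reduced path we have shown that $\tau(u_{0,L})=L$. Together with
Lemma \ref{lem:Ray} and Lemma \ref{lem:Basic} (i), this gives
\begin{equation}
\limsup_{\lambda\to+\infty}\frac{\log\|\Gamma^\lambda_L\|}{\lambda}=L.
\label{eq:Sharp}
\end{equation}
So a single development always detects the full length. Our argument does
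not exclude sparse real values of $\lambda$ at which the development is much
smaller.

\begin{question}
For which tree-reduced paths is the upper limit in (\ref{eq:Sharp}) a limit?
\end{question}

We have used the Euclidean norm and the projective tensor norm to make $F$
and its tensor powers contractions. The method therefore does not give the
full generality of \cite{Med26}.

\begin{question}
Is there a version of $\rho$, perhaps built from a family of developments,
which treats other norms on the state space and other tensor norms?
\end{question}

\appendix

\section{\label{app:Lim}Existence of the limit}

We show that (\ref{eq:L1}) is a limit whenever $h(L)>0$. This covers Theorems
\ref{thm:Main} and \ref{thm:Ext}, where $h(L)=L$, and makes their proofs
independent of the uniqueness theorem. We follow the outline of
\cite{CLN18,BG19}, with Lemma \ref{lem:Ray} in place of that theorem.

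Let $c_n\triangleq\|n!\,S_n(\gamma)\|_\pi$. By the shuffle identity,
$S_j(\gamma)\otimes S_k(\gamma)$ is a sum of $\binom{j+k}{j}$ tensors, each
obtained from $S_{j+k}(\gamma)$ by permuting the factors. The projective norm
is invariant under permutations and satisfies
$\|\xi\otimes\eta\|_\pi=\|\xi\|_\pi\|\eta\|_\pi$. Hence
$c_jc_k\leqslant c_{j+k}$, and the set $N\triangleq\{n\geqslant1:c_n>0\}$ is
closed under addition. It is non-empty because
$L_1(\gamma)\geqslant h(L)>0$.

Suppose that the greatest common divisor $k$ of $N$ is at least $2$, and put
$\omega\triangleq e^{2\pi i/k}$. By (\ref{eq:Series}),
$\Gamma^{\omega z}_L=\Gamma^z_L$. Since $F$ is Hermitian, differentiation in
$t$ also shows that $\Gamma^z_t(\Gamma^{-\bar z}_t)^*=\Id$. On the ray
$\arg z=\pi/2-\pi/k$ we have $-\bar z=\omega z$. Thus $\Gamma^z_L$ is unitary
on this ray, and $u_{0,L}$ vanishes there. Lemma \ref{lem:Ray} gives
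$h(L)=0$, which is a contradiction.

Therefore $k=1$, and $N$ contains all integers $n\geqslant n_0$ for some
$n_0\geqslant1$. Fix $j\in N$, and write each large $n$ as $qj+r$ with
$n_0\leqslant r<n_0+j$. Then $c_n\geqslant c_j^qc_r$, so that
$\liminf_nc_n^{1/n}\geqslant c_j^{1/j}$. Taking the supremum over $j\in N$
shows that $c_n^{1/n}$ converges.

\begin{thebibliography}{99}

\bibitem{AH49} L. Ahlfors and M. Heins, Questions of regularity connected
with the Phragm\'en--Lindel\"of principle, \emph{Ann. of Math.} 50 (1949),
341--346.

\bibitem{BG19} H. Boedihardjo and X. Geng, A non-vanishing property for the
signature of a path, \emph{C. R. Math. Acad. Sci. Paris} 357 (2019),
120--129.

\bibitem{BG23} H. Boedihardjo and X. Geng, ${\rm SL}_2(\R)$-developments and
signature asymptotics for planar paths with bounded variation, \emph{Rev.
Mat. Iberoam.} 39 (2023), 1973--2006. Numbering as in arXiv:2009.13082.

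\bibitem{BGLY16} H. Boedihardjo, X. Geng, T. Lyons and D. Yang, The signature
of a rough path: uniqueness, \emph{Adv. Math.} 293 (2016), 720--737.

\bibitem{BGS20} H. Boedihardjo, X. Geng and N. Souris, Path developments and
tail asymptotics of signature for pure rough paths, \emph{Adv. Math.} 364
(2020), 107043.

\bibitem{Bog26} E. Boguslavskaya, Entire logarithmic signatures of
bounded-variation paths in finite dimensions, arXiv:2607.26377 (2026).

\bibitem{BH99} M. Bridson and A. Haefliger, \emph{Metric Spaces of
Non-positive Curvature}, Springer, 1999.

\bibitem{CLN18} J. Chang, T. Lyons and H. Ni, Super-multiplicativity and a
lower bound for the decay of the signature of a path of finite length,
\emph{C. R. Math. Acad. Sci. Paris} 356 (2018), 720--724, and corrigendum.

\bibitem{Chen54} K.-T. Chen, Iterated integrals and exponential
homomorphisms, \emph{Proc. London Math. Soc.} (3) 4 (1954), 502--512.

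\bibitem{DL05} T. Duquesne and J.-F. Le Gall, Probabilistic and fractal
aspects of L\'evy trees, \emph{Probab. Theory Related Fields} 131 (2005),
553--603.

\bibitem{Gro87} M. Gromov, Hyperbolic groups, in \emph{Essays in Group
Theory}, Springer, 1987, 75--263.

\bibitem{HL10} B. Hambly and T. Lyons, Uniqueness for the signature of a path
of bounded variation and the reduced path group, \emph{Ann. of Math.} 171
(2010), 109--167.

\bibitem{LDZ21} E. Le Donne and R. Z\"ust, Space of signatures as inverse
limits of Carnot groups, \emph{ESAIM Control Optim. Calc. Var.} 27 (2021).

\bibitem{LS06} T. Lyons and N. Sidorova, On the radius of convergence of the
logarithmic signature, \emph{Illinois J. Math.} 50 (2006), 763--790.

\bibitem{LX17} T. Lyons and W. Xu, Hyperbolic development and inversion of
signature, \emph{J. Funct. Anal.} 272 (2017), 2933--2955.

\bibitem{Med26} F. Medwed, Recovering the length of a path from its
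signature, arXiv:2611.08030 (2026).

\bibitem{MS84} J. Morgan and P. Shalen, Valuations, trees, and degenerations
of hyperbolic structures, I, \emph{Ann. of Math.} 120 (1984), 401--476.

\bibitem{Ran95} T. Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{STT26} W. Schachermayer, J. Teichmann and V. Tissot-Daguette, An
elementary proof of the Hambly--Lyons uniqueness theorem, arXiv:2609.12283
(2026).

\end{thebibliography}

\end{document}
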